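\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gref}{g_{\mathrm{ref}}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Tight Lower Bound for\\ Submodular Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Submodular facility location asks for an assignment of clients $\cC$ to
facilities in a metric space, where a monotone submodular function $g$
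prices the set of clients at each facility. Abbasi et al.\ (ICALP 2024)
gave an $O(\log\log|\cC|)$-approximation. Elmachtoub, Natura, and Neuwohner
(2026) proved that polynomially many value queries cannot do asymptotically
better, even if $g$ is a matroid rank function. Their proof applies a new
symmetry-gap theorem to a cyclic lift of a random regular graph. We give a
short direct proof of the same result. The facilities are the points of a
grid, a client is any set of half the points of an axis-parallel line, and
each client secretly picks one of its points. The argument needs no random
graph, no lift, no group action, and no replication of clients.
\end{abstract}

\section{Introduction}

An instance of \emph{submodular facility location} (SFL) consists of finite
sets $\cC$ of clients and $\cF$ of facilities, a metric $\dist$ on
$\cC\cup\cF$, and a monotone submodular function
$g\colon2^{\cC}\to\mathbb R_{\ge0}$ with $g(\varnothing)=0$. An
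\emph{assignment} divides $\cC$ into possibly empty \emph{clusters}
$(S_v)_{v\in\cF}$ and costs
\[
 \sum_{v\in\cF}\Bigl(g(S_v)+\sum_{c\in S_v}\dist(c,v)\Bigr).
\]
The least possible cost is denoted by $\OPT$.

The problem goes back to Svitkina and Tardos~\cite{ST10}, who approximated
it within $O(\log|\cC|)$ and left open whether a constant factor is
possible. Abbasi, Adamczyk, Bosch-Calvo, Byrka, Grandoni, Sornat, and
Tinguely~\cite{AAB24} reached $O(\log\log|\cC|)$. Recently, Elmachtoub,
Natura, and Neuwohner~\cite{ENN26} showed that this is the right order in
the following model.

\begin{definition}[Value-oracle model]
A randomized algorithm is given $\cC$, $\cF$, and $\dist$. It learns about
$g$ only by asking for values $g(S)$, which it may do adaptively and with no
limit on its running time. It has a \emph{polynomial query bound} if no run
uses more queries than some fixed polynomial in $|\cC|+|\cF|$. It
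\emph{achieves factor $\alpha$ with success probability $p$} if, for each
instance, its output costs at most $\alpha\,\OPT$ with probability at
least~$p$.
\end{definition}

\subsection{Our results}

We give a simpler, self-contained proof of the main theorem
of~\cite{ENN26}.

\begin{theorem}[Lower bound for SFL]\label{thm:main}
Let $\alpha_0\coloneqq1/300$ and let $p>0$ be constant. Under a polynomial
query bound, it is impossible to achieve factor $\alpha_0\log\log|\cC|$ for
SFL with success probability $p$. This holds even if the guarantee is only
required when $g$ is a matroid rank function and $|\cC|$ is sufficiently
large.
\end{theorem}

The proof also recovers two companion results of~\cite{ENN26}: a
quasi-polynomial lower bound on the number of queries
(Proposition~\ref{prop:explicit}) and the $\Omega(\log\log|\cC|)$
integrality gap of the configuration LP (Corollary~\ref{cor:lp}). We neither
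use nor reprove the general symmetry-gap theorem of that paper or its
computational version.

\subsection{Overview of techniques}

Take $2d$ facilities and create one client for every set of $d$ of them. Say
that a facility covers the clients that contain it. Two facilities suffice
for a fractional cover, but about $\log_2d$ whole facilities are needed to
cover all except a $1/d$ fraction of the clients. We place this set system
on every axis-parallel line of the grid $[2d]^{d^4}$. The covering gap
survives, because it can be checked line by line. In addition, the sets
$A_v$ of clients covered by the facilities $v$ become nearly disjoint, as
long as we do not take too many of them.

Near-disjointness lets us build a matroid in which each $A_v$ has rank at
most $a\coloneqq|A_v|/d$. Up to a factor of two and a large cap, the rank of
a set is the cheapest way to pay for it, at price $a$ per set $A_v$ and
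price $1$ per remaining client. With this \emph{reference function} as $g$,
every assignment has to pay for an integral cover. It therefore costs
$\Omega(|\cC|\log d/d)$.

Now each client secretly picks one of its $d$ facilities. Let
$D_v\subseteq A_v$ consist of the clients that pick $v$. The \emph{hidden
function} additionally offers each $D_v$ at price $b\coloneqq6a/d$. The sets
$D_v$ partition the clients, so the optimum drops to $O(|\cC|/d)$. However,
a set chosen without knowledge of the secret has only about a $1/d$ share of
its clients from $A_v$ in $D_v$. So whenever buying $D_v$ saves something,
buying $A_v$ saves at least as much, and the oracle's answers do not reveal
the new offers. The ratio of the two optima is of order
$\log d=\Theta(\log\log|\cC|)$.

\subsection{Related work}

Our proof keeps several ideas of~\cite{ENN26}. These are the use of a
logarithmic covering gap, a graph metric scaled by $1/d$, a rank function
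whose cap is at least the size of a unit ball, the proof that this function
is submodular, and the comparison of a hidden and a reference function on
balanced queries. We also borrow some terminology from that paper. Matroids
that give low rank to many nearly disjoint sets were constructed earlier by
Balcan and Harvey~\cite{BH18}, and our reference function is of their type.

We depart from~\cite{ENN26} in two places. First, the grid replaces the
random regular graph, whose analysis takes a negative-correlation argument
and two union bounds. Second, and more importantly, we put the hidden sets
directly into the minimum that defines the rank function. In~\cite{ENN26},
the graph is lifted to make it symmetric, and a rank function is built on
the lift. A symmetry-gap theorem in the style of Vondr\'ak~\cite{Von13} then
replicates the clients, wraps this function in a second minimum with a
penalty for splitting orbits, and reduces arbitrary assignments to those
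that keep orbits together. Here, one exchange argument
(Lemma~\ref{lem:agree}) makes both the lift and that theorem unnecessary.

Each ingredient of these two changes has a history. For a single facility,
our hidden and reference functions would be the pair
$\min\{|S|,a,|S\setminus D_v|+b\}$ and $\min\{|S|,a\}$ used by Goemans,
Harvey, Iwata, and Mirrokni~\cite{GHIM09} and by Svitkina and
Fleischer~\cite{SF11}. The set system on one line is a folklore gap example
for set cover. Lemma~\ref{lem:lines} is the standard derivation of an
edge-isoperimetric bound from Han's inequality~\cite{Han78};
see~\cite[Section~4.4]{BLM13} for the hypercube and~\cite{DS24} for general
product graphs.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves one fact about grids.
Section~\ref{sec:instances} constructs the hidden and reference instances
and bounds their optima. Section~\ref{sec:lower} shows that few queries
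cannot tell them apart and deduces the results.

\section{Preliminaries}\label{sec:prelim}

We write $[q]$ for $\{1,\dots,q\}$. Logarithms without a subscript are
natural.

\subsection{Matroid rank functions and the configuration LP}

A function $r\colon2^E\to\mathbb R$ is \emph{submodular} if
$r(X\cup Y)+r(X\cap Y)\le r(X)+r(Y)$ for all $X,Y\subseteq E$, and
\emph{modular} if equality always holds. For finite sets $(U_e)_{e\in E}$,
the \emph{coverage function} $X\mapsto|\bigcup_{e\in X}U_e|$ is submodular.
By the rank axioms, the \emph{matroid rank functions} are the monotone
submodular functions with integer values $0\le r(X)\le|X|$.

A solution of the \emph{configuration LP} gives each facility a probability
distribution over clusters, such that each client lies in one cluster in
expectation. The objective is the expected total cost of the clusters.

\subsection{Lines in a grid}

A \emph{line} of $[q]^N$ in direction $i$ is a set of $q$ points that agree
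in all coordinates except the $i$-th. Every point lies on $N$ lines, and two
distinct points lie on at most one common line.

\begin{lemma}[Shared lines]\label{lem:lines}
For nonempty $Z\subseteq[q]^N$, there are at most $|Z|\log_2|Z|$ pairs
$(v,\ell)$ such that $\ell$ is a line, $v\in Z\cap\ell$, and
$|Z\cap\ell|\ge2$.
\end{lemma}
\begin{proof}
Let $X$ be uniform in $Z$, and let $\ell_i$ be the line through $X$ in
direction $i$. Given the coordinates $(X_j)_{j\ne i}$, the point $X$ is
uniform in $Z\cap\ell_i$. Write $H$ for entropy in bits. By the chain rule,
and because conditioning does not increase entropy,
\begin{align*}
 \log_2|Z|=\sum_{i=1}^NH(X_i\mid X_1,\dots,X_{i-1})
 &\ge\sum_{i=1}^NH\bigl(X_i\mid(X_j)_{j\ne i}\bigr)\\
 &=\sum_{i=1}^N\mathbb E\log_2|Z\cap\ell_i|
 \ge\sum_{i=1}^N\Pr\bigl[|Z\cap\ell_i|\ge2\bigr].
\end{align*}
The last sum is the number of pairs divided by $|Z|$.
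\end{proof}

\section{From a covering gap to a cost gap}\label{sec:instances}

In this section, we define the clients, the facilities, and the metric. We
then equip them with hidden and reference functions whose optima differ by a
factor of order $\log d$.

\subsection{The grid instance}

Let $d$ be a large integer, and put $N\coloneqq d^4$ and
$M\coloneqq\binom{2d}{d}$.

\begin{definition}[Grid instance]
The facilities are the points of $\cF\coloneqq[2d]^N$. The clients are the
$d$-element subsets of lines. The \emph{incidence graph} joins each client
$c$ to the $d$ facilities $v\in c$. It is connected, and $\dist$ is its
shortest-path metric with edge length $1/d$. For $v\in\cF$ and
$W\subseteq\cF$, let
\[
 A_v\coloneqq\{c\in\cC:v\in c\},\qquad A(W)\coloneqq\bigcup_{w\in W}A_w.
\]
\end{definition}

Write $n\coloneqq|\cC|$ and $m\coloneqq|\cF|$. There are $Nm/(2d)$ lines,
each with $M$ clients. Each line through $v$ has $M/2$ clients in $A_v$. We
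use the integer parameters
\[
 a\coloneqq\frac nm=\frac{NM}{2d},\qquad
 b\coloneqq\frac{6a}{d}=3d^2M,\qquad
 K\coloneqq(da)^d,
\]
so that $|A_v|=da$. Since $2^d\le M\le4^d$, for large $d$ we have
\begin{equation}\label{eq:params}
 2^d+4dN\le b\le a,\qquad \log_2(2K)\le3d^2,\qquad \log n\le d^5.
\end{equation}

\begin{lemma}[Properties of the grid instance]\label{lem:grid}
\leavevmode
\begin{enumerate}
\item\label{it:ball} Each facility has at most $K$ clients at distance less
than $1$.
\item\label{it:overlap} If $Z\subseteq\cF$ and $|Z|\le2K$, then
$\sum_{v\in Z}|A_v\cap A(Z\setminus\{v\})|\le\frac b2|Z|$.
\item\label{it:cover} If $W\subseteq\cF$, then
$|\cC\setminus A(W)|+\frac a2|W|\ge\frac{n\log d}{8d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{it:ball}, the incidence graph has maximum degree $da$. Hence at
most $\sum_{j=0}^{d-1}(da)^j\le K$ vertices are fewer than $d$ edges away
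from a given one.

For~\ref{it:overlap}, assume $Z\ne\varnothing$. A client in
$A_v\cap A(Z\setminus\{v\})$ lies on a line through $v$ that contains a
second point of $Z$. By Lemma~\ref{lem:lines} and~\eqref{eq:params}, the sum
is at most $\frac M2|Z|\log_2|Z|\le\frac M2\cdot3d^2|Z|=\frac b2|Z|$.

For~\ref{it:cover}, let $k_\ell\coloneqq|W\cap\ell|$ for each line $\ell$,
so that $|W|=\sum_\ell k_\ell/N$. Let $p_k$ be the fraction of the clients
on a line that avoid $k$ given points of that line. Then
\[
 |\cC\setminus A(W)|+\frac a2|W|
 =M\sum_\ell\Bigl(p_{k_\ell}+\frac{k_\ell}{4d}\Bigr).
\]
There are $n/M$ lines, so it suffices to show that
$p_k+\frac k{4d}\ge\frac{\log d}{8d}$ for all $k$. This is clear if
$k\ge\frac12\log d$. Otherwise $k\le d/2$, and
\[
 p_k=\prod_{j=0}^{k-1}\frac{d-j}{2d-j}\ge3^{-k}\ge d^{-2/3}
 \ge\frac{\log d}{8d}.\qedhere
\]
\end{proof}

\subsection{The hidden and reference functions}

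Let $\pi$ choose a facility $\pi(c)\in c$ for each client $c$. Put
$D_v\coloneqq\pi^{-1}(v)$ and $D(Z)\coloneqq\bigcup_{v\in Z}D_v$. The sets
$D_v$ partition $\cC$, and $D_v\subseteq A_v$. In this section, $\pi$ is
arbitrary.

\begin{definition}[Hidden and reference functions]
A \emph{witness} is a pair $(W,Z)$ with $W\subseteq Z\subseteq\cF$ and
$|Z|\le2K$. Its cost for a set $S\subseteq\cC$ is
\[
 \Phi(S,W,Z)\coloneqq|S\cup A(W)\cup D(Z)|
 -\sum_{v\in W}\bigl(|A_v|-a\bigr)
 -\sum_{v\in Z\setminus W}\bigl(|D_v|-b\bigr).
\]
The \emph{hidden function} and the \emph{reference function} are
\[
 g_\pi(S)\coloneqq\min\Bigl\{K,\ \min_{(W,Z)}\Phi(S,W,Z)\Bigr\},\qquad
 \gref(S)\coloneqq\min\Bigl\{K,\ \min_{(W,W)}\Phi(S,W,W)\Bigr\},
\]
where the inner minima range over witnesses of the indicated form.
\end{definition}

Informally, a witness buys $A_v$ at price $a$ for $v\in W$, and $D_v$ at
price $b$ for $v\in Z\setminus W$. If these sets are disjoint, $\Phi$ is
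their total price plus the number of clients of $S$ that they miss. Note
that $g_\pi\le\gref$. Moreover, $\gref$ does not depend on $\pi$, since
$D(W)\subseteq A(W)$.

\begin{lemma}[Properties of the two functions]\label{lem:rank}
For every $S\subseteq\cC$ and every witness $(W,Z)$,
\begin{equation}\label{eq:witness}
 \Phi(S,W,Z)\ \ge\ \bigl|S\setminus\bigl(A(W)\cup D(Z)\bigr)\bigr|
 +\frac a2|W|+\frac b2|Z\setminus W|\ \ge\ |Z|.
\end{equation}
Both $g_\pi$ and $\gref$ are matroid rank functions.
\end{lemma}
\begin{proof}
Let $U_v\coloneqq A_v$ for $v\in W$ and $U_v\coloneqq D_v$ for
$v\in Z\setminus W$. The union of these sets is $U\coloneqq A(W)\cup D(Z)$.
Since $U_v\subseteq A_v$, the sets $U_v\setminus A(Z\setminus\{v\})$ are
disjoint, and Lemma~\ref{lem:grid}\,\ref{it:overlap} gives
$|U|\ge\sum_{v\in Z}|U_v|-\frac b2|Z|$. Therefore
\[
 \Phi(S,W,Z)\ge|S\setminus U|+a|W|+b|Z\setminus W|-\frac b2|Z|.
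\]
This implies~\eqref{eq:witness}, as $a\ge b\ge2$.

Let $g$ be either function. It is integer-valued and monotone. It is
nonnegative by~\eqref{eq:witness}, and the witness
$(\varnothing,\varnothing)$ shows $g(S)\le|S|$. It remains to prove that
\[
 g(S\cup S')+g(S\cap S')\le g(S)+g(S').
\]
If $g(S)=K$, this follows from $g(S\cup S')\le K$ and
$g(S\cap S')\le g(S')$; the case $g(S')=K$ is the same. Otherwise, let
$(W,Z)$ and $(W',Z')$ be witnesses that attain $g(S)$ and $g(S')$.
By~\eqref{eq:witness}, $|Z|,|Z'|<K$. Hence $(W\cup W',Z\cup Z')$ and
$(W\cap W',Z\cap Z')$ are also witnesses allowed in the definition of $g$.
The first term of $\Phi$ is a coverage function of the triple $(S,W,Z)$,
viewed as a subset of the disjoint union of $\cC$ and two copies of $\cF$.
The other terms are modular, since a sum over $Z\setminus W$ is the sum over
$Z$ minus the sum over $W$. Thus
\begin{align*}
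 g(S\cup S')+g(S\cap S')
 &\le\Phi(S\cup S',W\cup W',Z\cup Z')+\Phi(S\cap S',W\cap W',Z\cap Z')\\
 &\le\Phi(S,W,Z)+\Phi(S',W',Z')=g(S)+g(S').\qedhere
\end{align*}
\end{proof}

Let $\OPT_\pi$ and $\OPT_{\mathrm{ref}}$ be the optima of the grid instance
under $g_\pi$ and $\gref$.

\begin{lemma}[The two optima]\label{lem:optima}
We have $\OPT_\pi\le\frac{7n}{d}$ and
$\OPT_{\mathrm{ref}}\ge\frac{n\log d}{8d}$.
\end{lemma}
\begin{proof}
The witness $(\varnothing,\{v\})$ shows $g_\pi(D_v)\le b$. So the clusters
$(D_v)_{v\in\cF}$ cost at most $mb+n/d=7n/d$ under $g_\pi$.

Now take any assignment $(S_v)_{v\in\cF}$. We claim that for each $v$ there
is a set $W_v\subseteq\cF$ with
\[
 \gref(S_v)+\sum_{c\in S_v}\dist(c,v)\ge|S_v\setminus A(W_v)|+\frac a2|W_v|.
\]
If $\gref(S_v)<K$, apply~\eqref{eq:witness} to a witness $(W_v,W_v)$ that
attains this value. If $\gref(S_v)=K$, the left side is at least $|S_v|$ by
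Lemma~\ref{lem:grid}\,\ref{it:ball}, so $W_v=\varnothing$ works. Let
$W\coloneqq\bigcup_vW_v$ and sum over $v$. The assignment costs at least
$|\cC\setminus A(W)|+\frac a2|W|$ under $\gref$, and
Lemma~\ref{lem:grid}\,\ref{it:cover} finishes the proof.
\end{proof}

\section{Lower bound for submodular facility location}\label{sec:lower}

It remains to show that an algorithm with few queries cannot distinguish
$g_\pi$ from $\gref$ when $\pi$ is random.

\subsection{Balanced queries}

Call $S\subseteq\cC$ \emph{balanced} for $\pi$ if
\begin{equation}\label{eq:balanced}
 |T\cap D_v|-b\le\max\{0,\ |T\cap A_v|-a\}
\end{equation}
for every $v\in\cF$ and every set $T=S\cup A(W)$ with $W\subseteq\cF$. In
words, buying $D_v$ for $T$ saves no more than the better of buying $A_v$
and buying nothing.

\begin{lemma}[Exchanging hidden sets]\label{lem:agree}
If $S$ is balanced for $\pi$, then $g_\pi(S)=\gref(S)$.
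\end{lemma}
\begin{proof}
Take a witness $(W,Z)$, and put
\[
 T\coloneqq S\cup A(W),\qquad
 Y\coloneqq\{v\in Z\setminus W:|T\cap A_v|>a\}.
\]
We exchange $D_v$ for $A_v$ when $v\in Y$ and drop the other hidden sets.
This gives the pair $(W\cup Y,W\cup Y)$, which is a witness because
$W\cup Y\subseteq Z$. We have
\begin{align*}
 \Phi(S,W,Z)
 &=\Phi(S,W,W)-\sum_{v\in Z\setminus W}\bigl(|T\cap D_v|-b\bigr)\\
 &\ge\Phi(S,W,W)-\sum_{v\in Y}\bigl(|T\cap A_v|-a\bigr)
 \ \ge\ \Phi(S,W\cup Y,W\cup Y).
\end{align*}
The equality holds because the sets $D_v$ are disjoint, so that
$|T\cup D(Z)|=|T|+\sum_{v\in Z\setminus W}|D_v\setminus T|$. The first
inequality is~\eqref{eq:balanced}, and the second follows from
$|T\cup A(Y)|\le|T|+\sum_{v\in Y}|A_v\setminus T|$. Hence
$g_\pi(S)\ge\gref(S)$, and the reverse inequality always holds.
\end{proof}

From now on, each $\pi(c)$ is uniform in $c$, independently over all
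clients.

\begin{lemma}[A fixed query is balanced]\label{lem:fixed}
For each $S\subseteq\cC$, the probability that $S$ is not balanced for $\pi$
is at most $2^{-2^d}$.
\end{lemma}
\begin{proof}
Fix $v$. Condition~\eqref{eq:balanced} depends on $W$ only through
$P\coloneqq(S\cup A(W))\cap A_v$. Every client in $A_v$ lies on a line
through $v$, so $P$ is determined by which of the at most $2dN$ points on
these lines belong to $W$. Thus there are at most $2^{2dN}$ possible sets
$P$, and they do not depend on $\pi$.

For each of them, fix a subset $P'\subseteq P$ of size $\min\{|P|,a\}$. Then
\[
 |P\cap D_v|\le|P'\cap D_v|+\max\{0,|P|-a\},
\]
so~\eqref{eq:balanced} can only fail if some $b$ clients of $P'$ all choose
$v$. This has probability at most
\[
 \binom ab d^{-b}\le\Bigl(\frac{ea}{bd}\Bigr)^b=\Bigl(\frac e6\Bigr)^b\le2^{-b}.
\]
There are $m\le2^{2dN}$ facilities. A union bound over $v$ and $P$ gives a
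failure probability of at most $2^{4dN-b}$, which is at most $2^{-2^d}$
by~\eqref{eq:params}.
\end{proof}

\subsection{Proof of the SFL lower bound}

We first bound the success probability in terms of the number of queries.

\begin{proposition}[Explicit bound]\label{prop:explicit}
Let $d$ be sufficiently large. Suppose that an algorithm makes at most $Q$
queries on the grid instance whenever $g$ is a matroid rank function. Then
there is a map $\pi$ such that, under $g_\pi$, the output of the algorithm
costs at most $\alpha_0\log\log n\cdot\OPT_\pi$ with probability at most
\[
 (Q+m)\,2^{-2^d}\le(Q+n)\,2^{-2^{(\log n)^{1/5}}}.
\]
\end{proposition}
\begin{proof}
Fix the random bits of the algorithm and run it with $\gref$. Its queries
and the clusters of its output form a list of at most $Q+m$ sets, and this
list does not depend on $\pi$. By Lemmas~\ref{lem:agree}
and~\ref{lem:fixed}, the functions $g_\pi$ and $\gref$ agree on the whole
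list, except with probability at most $(Q+m)2^{-2^d}$ over $\pi$.

If they do agree, the run with $g_\pi$ asks the same queries, gets the same
answers, and returns the same assignment at the same cost. We have
$\log\log n\le5\log d$ by~\eqref{eq:params}. So by Lemma~\ref{lem:optima},
this cost is at least
\[
 \frac{n\log d}{8d}>\frac{5\log d}{300}\cdot\frac{7n}{d}
 \ge\alpha_0\log\log n\cdot\OPT_\pi,
\]
and the algorithm fails. Its success probability over $\pi$ and the random
bits together is therefore at most $(Q+m)2^{-2^d}$, and the same bound holds
for some fixed $\pi$. The second form of the bound follows from $m\le n$ and
$\log n\le d^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $g_\pi$ is a matroid rank function by Lemma~\ref{lem:rank}. Under a
polynomial query bound, $Q+m\le n^{O(1)}\le2^{O(d^5)}$. The probability in
Proposition~\ref{prop:explicit} is then at most $2^{O(d^5)-2^d}$, which is
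less than $p$ for all large $d$.
\end{proof}

The same computation rules out $2^{(\log n)^k}$ queries with success
probability $n^{-k}$, for every constant $k$.

\subsection{The configuration-LP integrality gap}

The reference instance alone gives the integrality gap found
in~\cite{ENN26}.

\begin{corollary}[Configuration-LP gap]\label{cor:lp}
On the grid instance with the matroid rank function $\gref$, the
configuration LP has integrality gap at least $\frac1{80}\log\log|\cC|$.
\end{corollary}
\begin{proof}
Let each facility $v$ take the cluster $A_v$ with probability $1/d$ and the
empty cluster otherwise. This is feasible because each client lies in
exactly $d$ sets $A_v$. The witness $(\{v\},\{v\})$ gives $\gref(A_v)\le a$,
and connecting $A_v$ to $v$ costs $|A_v|/d=a$. The LP value is thus at most
$2am/d=2n/d$. By Lemma~\ref{lem:optima} and~\eqref{eq:params}, the gap is at
least $\frac1{16}\log d\ge\frac1{80}\log\log n$.
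\end{proof}

\section*{AI methodology statement}

The argument and the text were produced by the AI model Claude (Anthropic),
starting from~\cite{ENN26}. They have not been refereed or checked by a
proof assistant.

\end{document}
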